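\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\lcm}{lcm}

\title{Exact lifting of mod $pq$ Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which pairs of mod $p$ and mod $q$ characters of the Galois group of a number field come from a single Hecke character. This removes the unramified twists from a theorem of Khare and Kiming. As applications we answer their descent question in the negative, and we disprove their mod $pq$ version of Serre's conjecture for every pair of distinct odd primes.
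\end{abstract}

\maketitle

\section{Introduction.}\label{intro}

A motive over a number field $K$ has a mod $\ell$ Galois representation for each prime $\ell$. Taken one at a time, these representations are subject to few constraints. Every mod $p$ character comes from a Hecke character, and by Khare and Wintenberger \cite{KW} every odd irreducible 2-dimensional mod $p$ representation of $G_\Q$ comes from a newform. It is much less clear when a mod $p$ representation $\rho$ and a mod $q$ representation $\rho'$ have a {\it common} origin. This question of Mazur and Ribet was explored by Stein \cite{Stein} and Khare \cite{Kh}, and then studied by Khare and Kiming \cite{KK}.

The main theorem of \cite{KK} concerns characters. It decides when $\rho$ and $\rho'$ come from one Hecke character of a given $\infty$-type {\it after twisting by unspecified unramified characters}. Its authors show that the twists cannot simply be omitted, and they doubt that the pairs which lift exactly admit a reasonable description (\cite{KK}, Remark 6).

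In Section 2 we give such a description, for any $K$ and any ramification (Theorem \ref{exact}). It consists of the conditions on inertia found in \cite{KK}, together with one explicit condition for each generator of the narrow class group. It extends to any set of characteristics, finite or infinite. If the $\infty$-type is left free, the criterion says that a certain quotient of $\rho$ by $\rho'$ factors through an explicit class field, and a local-global principle holds (Theorem \ref{free}). We also determine how the answer depends on the chosen primes of $\Qbar$ (Theorem \ref{embed}), and we settle the descent question in Remark 1 of \cite{KK} (Theorem \ref{descent}).

In Section 3 we apply these ideas in dimension 2. We show that Conjecture 1 of \cite{KK} is false for all distinct odd $p$ and $q$, even if the weight, level, character and embeddings are all allowed to vary (Theorem \ref{counter}). The obstruction is a sign, and the conjecture can be amended to allow for it. We do not decide the amended conjecture. Our last result, the only conditional one, shows that its fixed level version is incompatible with Maeda's conjecture.

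\subsection{Notation.}\label{notation}
The primes $p$ and $q$ are distinct, and one of them may be 2 unless we say otherwise. We write
$$\begin{array}{lll}
K & : & \mbox{a number field, with absolute Galois group } G_K\\
\Sigma & : & \mbox{the embeddings of } K \mbox{ in } \Qbar\\
\Cl^+_K & : & \mbox{the narrow class group of } K\\
U_\lambda & : & \mbox{the local units at a finite prime } \lambda \mbox{ of } K\\
\mu & : & \mbox{the roots of unity in } \Qbar\\
\mu^* & : & \mbox{the roots of unity of order prime to } pq\\
C & : & \lcm(p-1,q-1).
\end{array}$$
The projection of $\mu=\mu_{p^\infty}\times\mu_{q^\infty}\times\mu^*$ on its last factor is written $\zeta\mapsto\zeta^*$. For a positive integer $m$, we let $m^*$ be its largest divisor prime to $pq$.

For each prime $\ell$ choose $\iota_\ell\colon\Qbar\hookrightarrow\Qbar_\ell$, and let $\Fbar_\ell$ be the residue field of $\Qbar_\ell$. If $\iota_\ell(\beta)$ is a unit, its residue is denoted by $\beta\bmod\ell$. For $x\in\Fbar_\ell^\times$, let $[x]\in\mu$ be the root of unity of order prime to $\ell$ with residue $x$. Put
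$$\langle x,y\rangle:=\big([x]/[y]\big)^*\in\mu^*\qquad(x\in\Fbar_p^\times,\ y\in\Fbar_q^\times).$$
If $\beta\in\Qbar$ is a unit at both $\iota_p$ and $\iota_q$, put
$$\langle\beta\rangle:=\langle\beta\bmod p,\ \beta\bmod q\rangle.$$
Both symbols are group homomorphisms.

Characters of $G_K$ are continuous with finite image, and `unramified' refers to the finite primes only. By class field theory we view such a character $\psi$ as a function on the ideals prime to a modulus $\fm$, with $\psi(\lambda)=\psi(\Frob_\lambda)$ for the arithmetic Frobenius. Its restriction to inertia at $\lambda$ corresponds to a character $\psi_\lambda$ of $U_\lambda$. We normalize these so that $\psi((\alpha))=\prod_{\lambda\mid\fm}\psi_\lambda(\alpha)$ for totally positive $\alpha$ prime to $\fm$.

\section{Pairs of one dimensional representations.}

Throughout this section $\rho\colon G_K\to\Fbar_p^\times$ and $\rho'\colon G_K\to\Fbar_q^\times$ are characters. Whether they lift depends only on the character
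$$\eta:=\langle\rho,\rho'\rangle\colon G_K\longrightarrow\mu^*,$$
as we shall see.

\subsection{Hecke characters and their reductions.}

We recall some standard facts, cf. \cite{Weil} and \cite{Serre-ab}, Chapter II. For $n=\sum n_\sigma\sigma\in\Z[\Sigma]$ and $\alpha\in K^\times$, put $\alpha^n=\prod\sigma(\alpha)^{n_\sigma}$. A {\it Hecke character of type $n$} is a homomorphism $\chi$ from the fractional ideals prime to some $\fm$ to $\Qbar^\times$, such that
$$\chi((\alpha))=\alpha^n\qquad\mbox{for totally positive }\alpha\equiv1\bmod\fm.$$
We identify two such homomorphisms if they agree on the ideals prime to some modulus. (Our $n$ is the negative of the $\infty$-type in \cite{KK}.) The type of a Hecke character belongs to
$$X_K:=\{n\in\Z[\Sigma]\ :\ u^n\in\mu\mbox{ for all units $u$ of }K\},$$
since $u^n=1$ on a group of units of finite index.

The map $\fa\mapsto\chi(\fa)\bmod\ell$, on ideals prime to $\ell\fm$, is a ray class character. It therefore defines $\chibar_\ell\colon G_K\to\Fbar_\ell^\times$. We say that $\chi$ {\it lifts} $(\rho,\rho')$ if $\chibar_p=\rho$ and $\chibar_q=\rho'$.

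For $\lambda\mid\ell$, let $\Sigma(\lambda)$ be the set of $\sigma$ for which $\iota_\ell\circ\sigma$ induces $\lambda$. Each such $\sigma$ gives a character $\bar\sigma\colon U_\lambda\to\Fbar_\ell^\times$, and we set
$$\omega_{\lambda,n}:=\prod_{\sigma\in\Sigma(\lambda)}\bar\sigma^{\,n_\sigma}.$$
Thus $\alpha^n\bmod\ell=\prod_{\lambda\mid\ell}\omega_{\lambda,n}(\alpha)$ for $\alpha$ prime to $\ell$.

\subsection{Three lemmas.}

The first is a pointwise form of Lemma 2 of \cite{KK}.

\begin{lemma}\label{roots}
Let $\beta\in\Qbar$ be a unit at $\iota_p$ and $\iota_q$, and let $x\in\Fbar_p^\times$, $y\in\Fbar_q^\times$. The coset $\beta\mu$ contains an element with residues $x$ and $y$ if and only if $\langle x,y\rangle=\langle\beta\rangle$. This element is unique. In particular $\langle\beta\rangle$ depends only on $\beta\mu$.
\end{lemma}
\begin{proof}
After dividing by $\beta$ we may take $\beta=1$. An element $\zeta$ of $\mu_{p^\infty}\times\mu_{q^\infty}\times\mu^*$ has residue $x$ exactly when its second and third components are those of $[x]$. It has residue $y$ exactly when its first and third components are those of $[y]$. These requirements determine $\zeta$, and they are consistent if and only if $[x]^*=[y]^*$.
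\end{proof}

The second is the classical observation that the type determines the values of a Hecke character up to roots of unity.

\begin{lemma}\label{pi}
For $n\in X_K$ there is a unique homomorphism $\pi_n$ from the fractional ideals of $K$ to $\Qbar^\times/\mu$ with $\pi_n((\alpha))=\alpha^n\mu$. If $\fa^h=(\alpha)$ with $h\ge1$, then $\pi_n(\fa)$ is the coset of any $h$-th root of $\alpha^n$. Every Hecke character $\chi$ of type $n$ satisfies $\chi(\fa)\in\pi_n(\fa)$.
\end{lemma}
\begin{proof}
The formula defines $\pi_n$ on principal ideals because $n\in X_K$. These form a subgroup of finite index, and $\Qbar^\times/\mu$ is uniquely divisible. This gives the first two claims. For the third, choose $h$ and $\alpha$ with $\alpha$ totally positive and $\alpha\equiv1\bmod\fm$. Then $\chi(\fa)^h=\alpha^n$.
\end{proof}

By these two lemmas we may define, for $n\in X_K$ and $\fa$ prime to $pq$,
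$$\delta_n(\fa):=\langle\pi_n(\fa)\rangle\in\mu^*.$$
Note that $\delta_{n+n'}=\delta_n\delta_{n'}$.

\begin{lemma}\label{delta}
The function $\delta_n$ is a character of the ray class group modulo the product of the primes above $p$ and $q$. Its components on inertia are
$$(\delta_n)_\lambda=\left\{\begin{array}{ll}
\langle\omega_{\lambda,n},1\rangle & \mbox{if }\lambda\mid p,\\
\langle1,\omega_{\lambda,n}\rangle & \mbox{if }\lambda\mid q,\\
1 & \mbox{otherwise.}\end{array}\right.$$
If $\chi$ is a Hecke character of type $n$, then $\langle\chibar_p,\chibar_q\rangle=\delta_n$.
\end{lemma}
\begin{proof}
The function is multiplicative, and for $\alpha$ prime to $pq$ we have
$$\delta_n((\alpha))=\langle\alpha^n\rangle=\Big\langle\prod_{\lambda\mid p}\omega_{\lambda,n}(\alpha),\ \prod_{\lambda\mid q}\omega_{\lambda,n}(\alpha)\Big\rangle.$$
This proves the first two claims. The last follows from $\chi(\fa)\in\pi_n(\fa)$.
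\end{proof}

\subsection{The field \texorpdfstring{$\Q$}{Q}.}\label{Q}

Here $X_\Q=\Z$, and $\delta_k(m)=\langle m\rangle^k$ for positive integers $m$ prime to $pq$. In other words $\delta_k=\langle\theta_p^k,\theta_q^k\rangle$, where $\theta_\ell$ is the mod $\ell$ cyclotomic character. The components of $\delta_1$ at $p$ and $q$ have orders $(p-1)^*$ and $(q-1)^*$, so
\begin{equation}\label{orderQ}
\delta_k=1\quad\Longleftrightarrow\quad C^*\mid k.
\end{equation}
A Hecke character of type $k$ is $\epsilon\Nm^k$ for a Dirichlet character $\epsilon$. By Lemma \ref{roots}, one of these lifts $(\rho,\rho')$ precisely when $\eta=\delta_k$. Over $\Q$ this equality can be tested on inertia, and one recovers Proposition 1 of \cite{KK}. Over other fields the same equality is still the right criterion, but the class group enters in testing it.

\subsection{Arbitrary number fields.}

Choose ideals $\fa_1,\dots,\fa_s$ that generate $\Cl^+_K$ and are prime to $pq$ and to the conductors of $\rho$ and $\rho'$.

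\begin{theorem}\label{exact}
Let $\rho$ and $\rho'$ be arbitrary, and let $n\in\Z[\Sigma]$. There is a Hecke character $\chi$ of type $n$ with
$$\chibar_p=\rho\qquad\mbox{and}\qquad\chibar_q=\rho'$$
if and only if $n\in X_K$ and $\eta=\delta_n$. Explicitly, this amounts to the following conditions.
\smallskip

\noindent $(0)$ $n\in X_K$.
\smallskip

\noindent $(1)$ At each finite prime $\lambda$,
$$\begin{array}{ll}
\langle\rho_\lambda\,\omega_{\lambda,n}^{-1},\ \rho'_\lambda\rangle=1 & \mbox{if }\lambda\mid p,\\[2pt]
\langle\rho_\lambda,\ \rho'_\lambda\,\omega_{\lambda,n}^{-1}\rangle=1 & \mbox{if }\lambda\mid q,\\[2pt]
\langle\rho_\lambda,\ \rho'_\lambda\rangle=1 & \mbox{otherwise.}
\end{array}$$

\noindent $(2)$ For $j=1,\dots,s$, write $\fa_j^{h_j}=(\alpha_j)$ with $h_j\ge1$, and let $\beta_j$ be any $h_j$-th root of $\alpha_j^n$. Then
$$\langle\rho(\fa_j),\rho'(\fa_j)\rangle=\langle\beta_j\rangle.$$

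The lift of type $n$ is unique: $\chi(\fa)$ is the element of $\pi_n(\fa)$ with residues $\rho(\fa)$ and $\rho'(\fa)$.
\end{theorem}
\begin{proof}
Suppose that $n\in X_K$. By Lemma \ref{delta}, condition (1) says that $\delta_n\eta^{-1}$ is unramified, and hence is a character of $\Cl_K^+$. Condition (2) then says that it is trivial on a set of generators. So (1) and (2) together are equivalent to $\eta=\delta_n$.
\smallskip

\noindent{\it Necessity:} If $\chi$ exists, then $n\in X_K$, and $\eta=\delta_n$ by Lemma \ref{delta}. The description of $\chi(\fa)$, and with it uniqueness, follows from Lemmas \ref{roots} and \ref{pi}.
\smallskip

\noindent{\it Sufficiency:} Let $\fm$ be a multiple of $pq$ and of the conductors of $\rho$ and $\rho'$. For $\fa$ prime to $\fm$ we have $\langle\rho(\fa),\rho'(\fa)\rangle=\langle\pi_n(\fa)\rangle$. By Lemma \ref{roots} there is a unique $\chi(\fa)\in\pi_n(\fa)$ with residues $\rho(\fa)$ and $\rho'(\fa)$. Uniqueness shows that $\chi$ is multiplicative.

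Let $\alpha\equiv1\bmod\fm$ be totally positive. Then $\rho((\alpha))=1$ and $\rho'((\alpha))=1$. The element $\alpha^n$ of $\pi_n((\alpha))$ also has residue 1 at both primes, since $pq\mid\fm$. By uniqueness again, $\chi((\alpha))=\alpha^n$. Thus $\chi$ is a Hecke character of type $n$, and it lifts $(\rho,\rho')$ by construction.
\end{proof}

\begin{rmk}\label{twist}
Conditions $(0)$ and $(1)$ are insensitive to unramified twists. When they hold,
$$\phi:=\delta_n\eta^{-1}\colon\Cl^+_K\longrightarrow\mu^*$$
is the exact obstruction to a lift of type $n$, and the twisted pair $(\rho\cdot(\phi\bmod p),\rho')$ does lift. So $(0)$ and $(1)$ are necessary and sufficient for lifting up to unramified twists. This recovers Theorem 1 of \cite{KK}: our $(1)$ consists of the congruences $(1)$, $(1')$ of that theorem and the conditions of Lemma 4 there. The remaining condition of that theorem is an identity on global units involving $\rho$ and $\rho'$. We see that it can be replaced by $(0)$, which does not involve them.
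\end{rmk}

\begin{cor}
Let $S$ be a set of at least two primes, finite or infinite, and let $\rho^{(\ell)}\colon G_K\to\Fbar_\ell^\times$ be given for $\ell\in S$. There is a Hecke character $\chi$ of type $n$ with $\chibar_\ell=\rho^{(\ell)}$ for all $\ell\in S$ if and only if every two members of the family satisfy the conditions of Theorem \ref{exact} for this $n$.
\end{cor}
\begin{proof}
Necessity is clear. Conversely, let $p,q,r\in S$ be distinct, and let $\chi_{pq},\chi_{pr},\chi_{qr}$ be the lifts of the three pairs. The quotient $\chi_{pq}/\chi_{pr}$ has type 0 and is trivial mod $p$, so it has $p$-power order. Likewise $\chi_{pr}/\chi_{qr}$ has $r$-power order and $\chi_{qr}/\chi_{pq}$ has $q$-power order. The product of the three quotients is 1, so each is 1. Hence $\chi_{pq}$ reduces to $\rho^{(r)}$ for every $r\in S$.
\end{proof}

We now let the type vary. By Lemma \ref{delta} the characters $\delta_n$, $n\in X_K$, form a finite group $\Delta_K$. Let $K(p,q)$ be the abelian extension of $K$ whose character group is $\Delta_K$. It is unramified outside $pq$ and has degree prime to $pq$. A prime $\lambda\nmid pq$ splits completely in it exactly when $\langle\pi_n(\lambda)\rangle=1$ for all $n$ in a basis of $X_K$.

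\begin{theorem}\label{free}
The following are equivalent.
\begin{itemize}
\item[(a)] Some Hecke character lifts $(\rho,\rho')$.
\item[(b)] The character $\eta$ factors through $\Gal(K(p,q)/K)$.
\item[(c)] For each $\lambda$ in a set of primes of density $1$ there is a Hecke character, unramified at $\lambda$, whose reductions agree with $\rho$ and $\rho'$ on $\Frob_\lambda$. The character and its type may depend on $\lambda$.
\end{itemize}
When they hold, taking types gives a bijection from the set of lifts to a coset of a subgroup of index $[K(p,q):K]$ in $X_K$.
\end{theorem}
\begin{proof}
Condition (b) says that $\eta\in\Delta_K$. So Theorem \ref{exact} gives the equivalence of (a) and (b), and also the last assertion. Clearly (a) implies (c).

Assume (c), and let $M$ be the compositum of $K(p,q)$ and the field cut out by $\eta$. By Chebotarev's theorem, any $g\in\Gal(M/K(p,q))$ is the Frobenius of a prime $\lambda\nmid pq$ that is unramified in $M/K$ and lies in the given set. Let $n$ be the type of the Hecke character provided at $\lambda$. By Lemma \ref{delta} we have $\eta(g)=\delta_n(g)=1$. This proves (b).
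\end{proof}

\noindent{\bf Example 1:} We return to the example in Section 2 of \cite{KK}. Let $K$ be imaginary quadratic with embeddings $\sigma,\sigma^c$, and let $p,q$ be odd primes that split in $K$. Then $X_K=\Z[\Sigma]$. By Lemma \ref{delta}, $\delta_{a\sigma+b\sigma^c}$ is unramified if and only if $C^*$ divides $a$ and $b$. Also $\delta_{C\sigma+C\sigma^c}(\fa)=\langle\Nm(\fa)^C\rangle=1$. All these characters have order prime to $C/C^*$. Hence the unramified members of $\Delta_K$ are the powers of
$$\kappa:=\delta_{C\sigma},$$
and {\it an unramified pair lifts if and only if $\eta$ is a power of $\kappa$}.

Let $h$ be the class number and $e$ the exponent of the class group. By Lemma \ref{roots} there are $h$ unramified pairs with $\eta=1$. So exactly $h\cdot\mathrm{ord}(\kappa)\le he$ unramified pairs lift; the bound in \cite{KK} is $he^2$. If $\fa$ lies above a ramified prime $a$, then $\fa^2=(a)$ and
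\begin{equation}\label{ambig}
\kappa(\fa)=\langle a^{C/2}\rangle=\pm1.
\end{equation}
For the field $\Q(\sqrt{-1155})$ considered in \cite{KK}, these ideals generate the class group $(\Z/2\Z)^3$. Thus 8 of the 64 unramified pairs lift if the signs \eqref{ambig} are $+1$ for $a=3,5,7,11$, and 16 lift otherwise.

\subsection{Changing the embeddings.}

Let $\Omega$ be the field generated by $\mu$ and all the $\sigma(K)$. For $g\in G_\Omega$ we may replace $\iota_q$ by $\iota_q\circ g$. This does not change $\eta$ or conditions (0) and (1), but it can change condition (2). The effect is described by Kummer theory, in the spirit of Rohrlich's work \cite{Rohrlich} on Galois conjugates of Hecke characters. For $n\in X_K$, let $H_n\subseteq\Cl_K^+$ consist of the classes of those $\fa$ with $\pi_n(\fa)\subset\Omega$. This is a well-defined subgroup, since $\pi_n((\alpha))\subset\Omega$.

\begin{theorem}\label{embed}
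Assume $(0)$ and $(1)$, and let $\phi$ be as in Remark \ref{twist}. The pair $(\rho,\rho')$ has a lift of type $n$ with respect to $\iota_p$ and $\iota_q\circ g$ for some $g\in G_\Omega$ if and only if $\phi$ is trivial on $H_n$. In that case these $g$ form a coset of an open subgroup of index $[\Cl_K^+:H_n]^*$.
\end{theorem}
\begin{proof}
For $\beta\in\pi_n(\fa)$, some power of $\beta$ lies in $\Omega$. Thus $c_g(\fa):=g(\beta)/\beta$ is a root of unity, independent of the choice of $\beta$. The map $g\mapsto c_g$ is a homomorphism from $G_\Omega$ to the character group of $\Cl^+_K$. The common kernel of the $c_g$ is $H_n$, so its image is the full character group of $\Cl^+_K/H_n$. Therefore $c_g^*$ runs through all $\mu^*$-valued characters of this quotient.

Replacing $\iota_q$ by $\iota_q\circ g$ multiplies the residue of $\beta$ mod $q$ by that of $c_g(\fa)$. So it replaces $\delta_n$ by $\delta_n/c_g^*$. By Theorem \ref{exact}, a lift then exists if and only if $c_g^*=\phi$.
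\end{proof}

\noindent{\bf Example 2:} In Example 1 take $K=\Q(\sqrt{-23})$, $p=29$, $q=41$, so that $h=3$ and $C=280$. A prime $\fa$ above 2 generates the class group, and $\fa^3=(\alpha)$ with $\alpha$ not a cube in $K$. As $K$ contains no primitive cube root of unity, $x^3-\alpha$ has Galois group $S_3$ over $K$. So it has no root in $\Omega=\Q^{\mathrm{ab}}$. Since $3\nmid C$, it follows that $H_{C\sigma}=1$. As $g$ varies, $\kappa$ therefore runs through all three characters of the class group. For two thirds of the $g$ all 9 unramified pairs lift, and for the other third only 3 do. In particular, no criterion for exact lifting can be stated in terms of $\iota_p|_\Omega$ and $\iota_q|_\Omega$ alone. This accounts for the radicals in condition (2).

\subsection{Descent.}

Let $L/K$ be a finite Galois extension, and suppose that the restrictions of $\rho$ and $\rho'$ to $G_L$ lift to a Hecke character of $L$. Remark 1 of \cite{KK} asks whether they then lift to one of the form $\chi\circ\Nm_{L/K}$.

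\begin{theorem}\label{descent}
{\rm (a)} The answer is yes if $[L:K]$ is prime to the order of $\eta$, for instance if it divides a power of $pq$. In this case $(\rho,\rho')$ itself lifts to a Hecke character of $K$.

{\rm (b)} For any distinct odd primes $p,q$, the answer is no for $K=\Q$, infinitely many imaginary quadratic fields $L$, and suitable $\rho,\rho'$.
\end{theorem}
\begin{proof}
(a) We have $\eta|_{G_L}=\delta_n$ for some $n=\sum n_\tau\tau\in X_L$. Put $n'=\sum n_\tau\,\tau|_K$, which lies in $X_K$. Evaluating on ideals extended from $K$ gives
$$\eta(\fa)^{[L:K]}=\eta|_{G_L}(\fa\mathcal O_L)=\delta_n(\fa\mathcal O_L)=\delta_{n'}(\fa).$$
Thus $\eta^{[L:K]}\in\Delta_K$, and so $\eta\in\Delta_K$. Now apply Theorem \ref{free}.

(b) One of $C/(p-1)$ and $C/(q-1)$ is odd. Choose an odd prime $a$ that is a non-residue modulo the corresponding prime, and is congruent to 1 modulo the other. Then $\langle a^{C/2}\rangle=-1$. Let $L$ be any imaginary quadratic field in which $a$ ramifies and $p,q$ split.

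By \eqref{ambig}, the unramified character $\kappa\in\Delta_L$ has even order. So some power $\kappa^t$ has order exactly 2. By genus theory $\kappa^t=\psi|_{G_L}$ for a quadratic Dirichlet character $\psi$. Take $\rho=\psi\bmod p$ and $\rho'=1$. Then $\eta=\psi$, and by Theorem \ref{exact} the restrictions lift to a Hecke character of $L$ of type $tC\sigma$.

Suppose that $\chi\circ\Nm_{L/\Q}$ were also a lift, with $\chi$ of type $k$. Then $\kappa^t=\delta_k|_{G_L}$ by Lemma \ref{delta}. As $\kappa^t$ is unramified and $L/\Q$ is unramified at $p$ and $q$, the Dirichlet character $\delta_k$ is unramified at $p$ and $q$. It is unramified at all other primes too, so it is trivial. This contradicts $\kappa^t\ne1$.
\end{proof}

\section{The mod \texorpdfstring{$pq$}{pq} version of Serre's conjecture.}

Let $p$ and $q$ now be odd. Consider odd irreducible representations
$$\rho\colon G_\Q\to\GL_2(\Fbar_p),\qquad\rho'\colon G_\Q\to\GL_2(\Fbar_q),$$
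with $\rho$ unramified at $q$ and $\rho'$ unramified at $p$. Let $k(\rho)$ and $k(\rho')$ be their weights in the sense of \cite{Serre-Duke}. Conjecture 1 of \cite{KK} asserts that they come from a single newform of weight at least 2 and level prime to $pq$, with respect to $\iota_p$ and $\iota_q$, if and only if the following hold.
\begin{itemize}
\item[(W)] The congruences $k\equiv k(\rho)\bmod(p-1)$ and $k\equiv k(\rho')\bmod(q-1)$ have a common solution.
\item[(L)] For each prime $\ell\ne p,q$ there is a Weil--Deligne parameter $(\tau_\ell,N_\ell)$ over $\Qbar$ whose $p$-adic and $q$-adic realizations have stable lattices reducing to $\rho|_{D_\ell}$ and $\rho'|_{D_\ell}$. Here $D_\ell$ is a decomposition group.
\end{itemize}
We shall see that a condition like (2) of Theorem \ref{exact} is missing.

We use the following known facts about a newform $F$ of weight $k$ and character $\epsilon$ (see \cite{Carayol}, and \cite{DS} for $k=1$). Its $p$-adic representation has as determinant the $p$-adic realization of $\epsilon\Nm^{k-1}$. The restriction to $D_\ell$, $\ell\ne p$, is the realization of a parameter $(\tau,N)$ over $\Qbar$ that is independent of $p$ and $\iota_p$. If $\tau$ is unramified and $N\ne0$, then $\epsilon$ is unramified at $\ell$, and the restriction has an unramified quotient line on which $\Frob_\ell$ acts by $a_\ell(F)$, where
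\begin{equation}\label{AL}
a_\ell(F)^2=\epsilon(\ell)\,\ell^{k-2}.
\end{equation}
This last situation occurs whenever $F$ has level $\Gamma_0(\ell)$.

Call $\rho$ {\it special at $\ell$} if the inertia group $I_\ell$ acts non-trivially and unipotently. Its $I_\ell$-coinvariants then form a line, and we denote by $a_\ell(\rho)$ the scalar by which $\Frob_\ell$ acts on it. Local constraints at such primes were considered in \cite{Kh}. The next one comes from combining the classical relation \eqref{AL} with Section 2.

\begin{prop}\label{sign}
Suppose that $\rho$ and $\rho'$ come from one newform $F$ of weight $k$, with any level and character. Then $\langle\det\rho,\det\rho'\rangle=\delta_{k-1}$. If both are special at a prime $\ell\ne p,q$, then also
$$\langle a_\ell(\rho),a_\ell(\rho')\rangle=\langle\ell^{(k-2)/2}\rangle.$$
\end{prop}
\begin{proof}
The first claim is Lemma \ref{delta} for $\epsilon\Nm^{k-1}$.

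Let $(\tau,N)$ be the parameter of $F$ at $\ell$. For $x\in I_\ell$ the matrix $\tau(x)$ has finite order. Its eigenvalues have residue 1 both mod $p$ and mod $q$, because $\rho(x)$ and $\rho'(x)$ are unipotent. By Lemma \ref{roots} they equal 1, so $\tau$ is unramified. Since $\rho$ is ramified at $\ell$, we must have $N\neq0$.

Now reduce the unramified quotient line mod $p$. This gives a quotient line of $\rho|_{D_\ell}$ with trivial inertia action, which must be the line of coinvariants. Hence $a_\ell(\rho)=a_\ell(F)\bmod p$, and in the same way $a_\ell(\rho')=a_\ell(F)\bmod q$. Finally $a_\ell(F)\in\ell^{(k-2)/2}\mu$ by \eqref{AL}.
\end{proof}

\begin{theorem}\label{counter}
Let $\ell\ne p,q$ be a prime that is a square mod $pq$, and suppose that the numerator of $(\ell-1)/12$ is prime to $pq$. Let $f,f'\in S_2(\Gamma_0(\ell))$ be newforms with $a_\ell(f)=1$ and $a_\ell(f')=-1$. Let $\rho$ be the mod $p$ representation of $f$, and $\rho'$ the mod $q$ representation of $f'$.
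\begin{itemize}
\item[(a)] The pair $(\rho,\rho')$ satisfies the hypotheses of Conjecture 1 of \cite{KK}, and it satisfies {\rm (W)} and {\rm (L)}.
\item[(b)] No newform, of any weight, level and character, gives rise to both $\rho$ and $\rho'$, with respect to any embeddings of $\Qbar$ in $\Qbar_p$ and $\Qbar_q$.
\item[(c)] Every prime $\ell>71$ with $\ell\equiv4\bmod p^2q^2$ satisfies the assumptions, and $f,f'$ exist for it.
\end{itemize}
In particular the conjecture is false for every pair of distinct odd primes.
\end{theorem}
\begin{proof}
(a) The representation $\rho$ is odd and is unramified outside $p\ell$. By Mazur (\cite{Mazur}, II, Propositions 9.7 and 14.1), the mod $p$ representation of a newform in $S_2(\Gamma_0(\ell))$ can be reducible only if $p$ divides the numerator of $(\ell-1)/12$. So $\rho$ is irreducible, and absolutely so because it is odd and $p>2$. If it were unramified at $\ell$, then by Ribet's level lowering theorem (\cite{Ribet}, Theorem 1.1) it would come from $S_2(\Gamma_0(1))=0$. So $\rho$ is special at $\ell$, with $a_\ell(\rho)=1$. It is finite at $p$ with determinant $\theta_p$, so $k(\rho)=2$ (\cite{Serre-Duke}, \S2.8). The same holds for $\rho'$, except that $a_\ell(\rho')=-1$. This proves the hypotheses and (W).

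We check (L) at $\ell$. For $b\in\Qbar^\times$, let $\nu_b$ be the unramified quasicharacter sending Frobenius to $b$. If $\mathrm{St}$ is the parameter of $f$ at $\ell$, then that of $f'$ is $\mathrm{St}\otimes\nu_{-1}$. Choose an integer $b$ with $b\equiv1\bmod p$ and $b\equiv-1\bmod q$, and take the parameter $\mathrm{St}\otimes\nu_b$. Its $p$-adic realization is that of $f$ twisted by $\nu_b$, and $\nu_b$ is trivial mod $p$. Its $q$-adic realization is that of $f'$ twisted by $\nu_{-b}$, and $\nu_{-b}$ is trivial mod $q$. So the lattices coming from $f$ and $f'$ have the required reductions.

At a prime $r\neq p,q,\ell$ both representations are unramified. By the Chinese remainder theorem there is a matrix of algebraic integers, with distinct eigenvalues, that reduces to $\rho(\Frob_r)$ mod $p$ and to $\rho'(\Frob_r)$ mod $q$. The unramified parameter sending Frobenius to this matrix, with $N_r=0$, satisfies (L).
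\smallskip

(b) Suppose that a newform of weight $k$ gives rise to both, and form the symbols with respect to the embeddings in question. We have $\langle\det\rho,\det\rho'\rangle=\langle\theta_p,\theta_q\rangle=\delta_1$. Proposition \ref{sign} therefore gives $\delta_{k-2}=1$. Since $C^*$ is even, $k$ is even by \eqref{orderQ}. Choose a positive integer $m$ with $\ell\equiv m^2\bmod pq$. Applying Proposition \ref{sign} again, we find
$$-1=\langle1,-1\rangle=\langle\ell^{(k-2)/2}\rangle=\langle m^{k-2}\rangle=\delta_{k-2}(m)=1,$$
a contradiction.
\smallskip

(c) Such an $\ell$ is a square mod $pq$. As $\ell-1\equiv3\bmod p^2q^2$, the numerator of $(\ell-1)/12$ is prime to $pq$, even if $p$ or $q$ is 3. A newform in $S_2(\Gamma_0(\ell))$ has $a_\ell$ equal to minus its eigenvalue under the Atkin--Lehner involution $w_\ell$. The $+1$ eigenspace has dimension the genus $\gamma$ of $X_0(\ell)/w_\ell$, which is positive for $\ell>71$ by Ogg \cite{Ogg}. Since $w_\ell$ has fixed points, the Riemann--Hurwitz formula shows that $X_0(\ell)$ has genus at least $2\gamma$. So the $-1$ eigenspace is non-zero as well.
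\end{proof}

\noindent{\bf Example 3:} The elliptic curves
$$E\colon y^2+y=x^3+x^2-3x+1,\qquad E'\colon y^2+y=x^3-x$$
have conductor 37. The reduction at 37 is split for $E$ and non-split for $E'$. Moreover $37\equiv3^2\bmod7$, $37\equiv2^2\bmod11$, and $(37-1)/12=3$. So $\rho=E[7]$ and $\rho'=E'[11]$ form a counterexample.

\begin{rmk}
The discussion following the conjecture in \cite{KK} proposes several variants: fixing the weight, fixing the level, letting the embeddings vary, or asking only for a Galois orbit of newforms. By (b), Theorem \ref{counter} refutes all of them.
\end{rmk}

The defect of (L) is that it leaves $\det\tau_\ell$ free. The natural amendment is to require a single Hecke character $\epsilon\Nm^{k-1}$, of conductor prime to $pq$, that lifts $(\det\rho,\det\rho')$ and has the $\det\tau_\ell$ as its local components. We can neither prove nor disprove the conjecture amended in this way. However, the dependence on the embeddings seen in Theorem \ref{embed} should persist, at least if the level is fixed and the weight varies. We make this precise in level 1, where there are no signs to consider.

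Let $\mathcal E_k$ be the set of normalized cuspidal eigenforms of level 1 and weight $k$, and put $d_k=\#\mathcal E_k$. Maeda's conjecture \cite{HM} implies that $G_\Q$ acts on each $\mathcal E_k$ through the full symmetric group.

\begin{prop}\label{maeda}
Assume Maeda's conjecture, and let $p,q\ge5$. Suppose that $\rho$ and $\rho'$ come individually from cuspidal eigenforms of level $1$, with weights congruent modulo $\gcd(p-1,q-1)$. Call $g\in G_\Q$ {\rm good} if they come from a single eigenform of level $1$ with respect to $\iota_p$ and $\iota_q\circ g$.
\begin{itemize}
\item[(a)] The good elements have Haar measure $1$.
\item[(b)] Suppose that $\max(p,q)>40$, that $\rho$ has a trace outside $\F_p$, and that $\rho'$ has a trace outside $\F_q$. Then some $g$ is not good.
\end{itemize}
\end{prop}
\begin{proof}
Let $A_k\subseteq\mathcal E_k$ be the set of forms giving $\rho$ via $\iota_p$, and $B_k$ the set giving $\rho'$ via $\iota_q$. Then $g$ is good if and only if $gA_k$ meets $B_k$ for some $k$. Let $W$ be the set of $k$ with $A_k$ and $B_k$ both non-empty. Comparing determinants shows that $W$ lies in one class mod $C$. It contains all large members of this class, by multiplication by the Eisenstein series $E_{p-1}$, $E_{q-1}$ and Lemme 6.11 of \cite{DS}.

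For even $k\ge4$ we have $d_{k+12}=d_k+1$ and $k/12-7/6\le d_k\le k/12$. Since $C=12$ or $C\ge16$, the $d_k$ with $k\in W$ are distinct. Let $G'$ be the absolute Galois group of the maximal prosolvable extension of $\Q$. It acts trivially on $\mathcal E_k$ if $d_k\le4$, and through the alternating group if $d_k\ge5$. For $k\in W$ these simple groups are pairwise non-isomorphic, so $G'$ surjects onto their product.

(a) Fix $g_0\in G_\Q$, and choose $g'\in G'$ at random. For $k\in W$ with $d_k\ge5$, the events $g'g_0A_k\cap B_k\ne\emptyset$ are independent and have probability at least $1/d_k$. As $\sum_{k\in W}1/d_k$ diverges, almost surely one of them occurs. Now integrate over $g_0$.

(b) A Frobenius element at $\iota_p$ carries $A_k$ to a set disjoint from it, so $\#A_k\le d_k/2$. Likewise $\#B_k\le d_k/2$. In particular $d_k\ge2$ for $k\in W$. Since $C\ge40$, we have $d_{k+C}\ge d_k+3$, so at most one $k\in W$ has $d_k\le4$. Choose $g_0$ with $g_0A_k\cap B_k=\emptyset$ for that $k$, if there is one. For each other $k\in W$, some permutation of $\mathcal E_k$ moves $g_0A_k$ off $B_k$. It may be taken even, because the stabilizer of $g_0A_k$ contains a transposition. Choose $g'\in G'$ inducing all these permutations. Then $g'g_0$ is not good.
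\end{proof}

The hypotheses of (b) hold, for example, for the mod $p$ and mod $q$ representations of an eigenform of weight 24, when $p,q>40$ are inert in $\Q(\sqrt{144169})$. Indeed $a_2=540\pm12\sqrt{144169}$ then lies outside both prime fields. This also forces irreducibility, since a reducible representation unramified outside $p$ has as semisimplification a sum of powers of $\theta_p$.

\end{document}
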